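\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\FF}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\TV}{\mathrm{TV}}
\allowdisplaybreaks

\title{Strong Feller property and uniform mixing in every dimension\\
for stochastic PDEs with singular drift\\ and degenerate multiplicative noise}
\author{Claude}
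\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastic Allen--Cahn equations whose potential has second derivative $(1-r^2)^{-\beta}$ and whose noise is $(1-X^2)^{\alpha/2}(\mathrm I-\Delta)^{-\delta}\d W$. Scarpa and Zanella proved a local strong Feller estimate and uniqueness of the invariant measure in dimension one, for $\alpha>2$ and $\delta$ in a subset of $(\frac14,1)$. We prove that the transition probabilities are globally Lipschitz from $L^1$ to total variation, on the whole state space, in every dimension $d$ and for all $\alpha\ge1$, $\beta\ge1$ and $\delta>d/4$. For $\alpha\ge2$ the result holds for every $\delta\ge0$ with $\delta>(d-2)/4$. This range is optimal, and it includes space-time white noise when $d=1$. The semigroup is also irreducible, and it converges exponentially fast in total variation to a unique invariant measure, uniformly in the initial datum. An arbitrary concave quadratic term may be added to the potential.
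\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A Markov semigroup is strong Feller if it turns bounded measurable functions into continuous ones, and irreducible if it charges every nonempty open set. By the theorems of Khas'minskii and Doob, the two properties together leave room for at most one invariant measure \cite[Ch.~4]{DPZerg}. For a stochastic PDE the first one is usually obtained by inverting the noise coefficient. This paper deals with equations for which that inverse is not under control, because the noise is smooth in space and vanishes on the boundary of the state space.

\subsection{State of the art and open problems}
For multiplicative noise with a bounded inverse, the strong Feller property goes back to \cite{DPEZ,PZ} and rests on the Bismut--Elworthy--Li formula \cite{EL}. When the noise acts on few directions, one often settles for the asymptotic strong Feller property of Hairer and Mattingly \cite{HM}. Its links with control theory have recently been developed, for additive noise, in \cite{LX1,LX2,LXZ}.

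The closest work to ours is that of Scarpa and Zanella \cite{SZ}, which follows their study of the logarithmic potential in \cite{SZ0}. They consider equation \eqref{eq0} below with $\theta=0$. Their strong Feller theorem \cite[Thm.~2.10]{SZ} requires $d=1$, and either $\alpha>2$ with $\delta$ in a subinterval of $(\frac14,\frac12)$, or $\alpha\ge4$ with $\delta\in[\frac12,1)$. It gives a local Lipschitz bound in the norm of $H^{2\delta}$, for initial data with some Sobolev regularity and with an integrable negative power of $1-x^2$. Uniqueness of the invariant measure follows in the same range, without a rate of convergence \cite[Thm.~2.13]{SZ}. Their method needs the solution to take values in $H^{2\delta}$, and they identify $d=2$ as critical for it. It leaves open the dimensions $d\ge2$, the exponents $\alpha\le2$, smoother and rougher noises, and continuity in the natural topology of the state space.

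\subsection{Presentation of the model}
On a bounded Lipschitz domain $\OO\subset\R^d$, with homogeneous Dirichlet or Neumann conditions, we consider
\begin{equation}\label{eq0}
\d X-\Delta X\,\d t+\Psi_\beta'(X)\,\d t=\theta X\,\d t+\sigma(X)(\mathrm I-\Delta)^{-\delta}\,\d W,\qquad X(0)=x.
\end{equation}
Here $W$ is a cylindrical Wiener process on $L^2(\OO)$, $\theta\in\R$, and
\[
\Psi_\beta''(r)=(1-r^2)^{-\beta},\qquad \Psi_\beta(0)=\Psi_\beta'(0)=0,\qquad \sigma(r)=(1-r^2)^{\alpha/2},\qquad |r|<1 .
\]
The unknown describes the composition of a binary mixture, with pure phases $\pm1$. For $\theta>1$ the potential $\Psi_\beta(r)-\theta r^2/2$ has two wells. The case $\alpha=\beta=1$ pairs the Flory--Huggins potential with the mobility $1-r^2$.

\subsection{Heuristic idea}
A shift of the noise acts on the equation as a control multiplied by $\sigma(X)$. If we could feed $-N$ times the linearised solution back through this control, the linearised equation would be damped at the rate $\Psi_\beta''(X)+N\sigma(X)$. Where the noise is weak the potential is very convex, and in fact
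\begin{equation}\label{balance}
\Psi_\beta''(r)+N\sigma(r)\ge N^{\frac{2\beta}{\alpha+2\beta}}\qquad\forall\,|r|<1,\quad\forall\,N\ge1 .
\end{equation}
(Distinguish whether $1-r^2$ is below or above $N^{-2/(\alpha+2\beta)}$.) The damping is therefore uniformly large, and $\sigma(X)$ never has to be inverted. The ideal feedback is too rough to be a shift of the noise. We replace it by a smoothed version, whose cost is only a power of the smoothing parameter.

\subsection{Main results and technical strategy}
We prove four theorems: well-posedness with instantaneous separation from $\pm1$, a global strong Feller estimate, irreducibility, and uniform exponential mixing in total variation. They hold under assumption (H) of Section~\ref{ss:op}. This covers all $d\ge1$, $\alpha\ge1$, $\beta\ge1$, $\delta>d/4$, together with a range of noises that are not of trace class.

The central step is the inequality
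\[
\Lip(P_t\varphi)\le\eps\Lip(\varphi)+C_\eps t^{-\mathfrak a}\|\varphi\|_\infty
\]
for the transition semigroup. It holds for small $t$ and all $\eps>0$, with Lipschitz constants taken in $L^1(\OO)$ and with $\mathfrak a$ independent of $\eps$. Iterating it over dyadic times removes the first term on the right. We work in $L^1$ because the linearised equation preserves positivity, so that its noise term disappears from the mean of the $L^1$ norm. The main technical point is Proposition~\ref{p:key}, which bounds the error made in smoothing the feedback although $\sigma'$ may be unbounded.

Several ingredients are borrowed. Gradient bounds with a small remainder, obtained from an adapted control, come from \cite{HM}. The iteration over shrinking time intervals is modelled on the method of Lebeau and Robbiano \cite{LR}. Contraction in $L^1$ through comparison is well known; see \cite{SZZ} for a recent use. Our first separation argument adapts Mueller's technique \cite{M91,M98}, and moment bounds weighted by the heat flow of the datum appear in \cite{CD}.

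\subsection{Structure of the paper}
The hypotheses and the theorems are in Section~\ref{s:main}. Section~\ref{s:wp} constructs the solution, and Section~\ref{s:diff} studies the linearised equation. The strong Feller estimate is proved in Section~\ref{s:sf}, and irreducibility and mixing in Section~\ref{s:irr}.

\section{Setting and main results}\label{s:main}

\subsection{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\OO)$ and $(\cdot,\cdot)$ for the scalar product of $H:=L^2(\OO)$. The state space is
\[
\XX:=\{x\in L^\infty(\OO):\|x\|_\infty\le1\},
\]
with the metric of $L^1(\OO)$. It is a Polish space, and its topology coincides with that induced by $H$. The symbol $\Lip$ always refers to the $L^1$ metric, and $\|\mu-\mu'\|_{\TV}:=\sup_{\mathcal A}|\mu(\mathcal A)-\mu'(\mathcal A)|$. For $t\ge h>0$ we set
\[
t_h:=(\lfloor t/h\rfloor-1)h,\qquad\text{so that } h\le t-t_h<2h .
\]
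Constants may depend on $\OO,\alpha,\beta,\delta,\theta$ and on the exponents in use. They never depend on the initial datum.

\subsection{Functional and probabilistic setting}
Let $A=-\Delta$ with the chosen boundary condition, with eigenvalues $0\le\lambda_1\le\lambda_2\le\dots$ and orthonormal eigenfunctions $e_k\in L^\infty(\OO)$. The semigroup $S_t=e^{-tA}$ has a symmetric sub-Markovian kernel $\Gamma_t(z,y)$, and \cite[Ch.~3]{Dav}
\begin{equation}\label{gauss}
0\le\Gamma_t(z,y)\le Cg_t(z-y),\qquad g_t(z):=(c_0\pi t)^{-d/2}e^{-|z|^2/(c_0t)},\qquad t\in(0,1].
\end{equation}
In particular $\|S_tf\|_1\le Ce^{-\lambda_1t}\|f\|_1$ for all $t\ge0$. Let $E:=C_0(\OO)$ in the Dirichlet case and $E:=C(\overline\OO)$ in the Neumann case. Then $S$ is strongly continuous on $E$, and $S_t$ maps $L^1(\OO)$ into $E$ for $t>0$ \cite{AB,Nit}.

The process $W$ lives on a filtered space $(\Omega,\FF,(\FF_t),\P)$ satisfying the usual conditions. Processes are identified with jointly measurable random fields, and pointwise statements in $z\in\OO$ hold almost everywhere. We use the following It\^o formula \cite{Par,DMP}. Let $Y$ be a variational solution of $\d Y+AY\d t=f\,\d t+g\,\d W$, with $f$ and $g$ square integrable with values in $H$ and in the Hilbert--Schmidt operators. If $\Phi\in C^2(\R)$ is convex, $\Phi''$ is bounded and $\Phi'(0)=0$, then
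\begin{equation}\label{ito}
\d\int_\OO\Phi(Y)\le\int_\OO\Big(\Phi'(Y)f+\frac12\Phi''(Y)\sum_k|ge_k|^2\Big)\d t+(\Phi'(Y),g\,\d W).
\end{equation}

\subsection{Operators}\label{ss:op}
Set $B:=(\mathrm I+A)^{-\delta}$, $F(r):=\theta r-\Psi_\beta'(r)$ and $\nu_0:=(d-4\delta)^+$. Our standing assumption is the following.
\begin{itemize}
\item[\bf(H)] We have $d\ge1$, $\alpha\ge0$, $\beta\ge1$, $\delta\ge0$, $\theta\in\R$, and one of these conditions holds:
\begin{itemize}
\item[(H1)] $\nu_0<2$ and $\alpha+\beta(1-\nu_0/2)>2$;
\item[(H2)] $\alpha=\beta=1$ and $\delta>d/4$.
\end{itemize}
\end{itemize}
Let $\rho:=(2-\alpha)^+/\beta$, so that $|\sigma'|^2\le\alpha^2(\Psi_\beta'')^\rho$. Under (H1) we fix $\nu\in(0,2)$ with $\nu\le d$ and $\rho<1-\nu/2$, taking $\nu$ slightly above $\nu_0$ if $\delta>0$, and $\nu=d=1$ if $\delta=0$. Under (H2) we have $\rho=1$, and we take $\nu=0$. Finally we put
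\[
\frac1{q_0}:=1-\frac\nu{2d}\in\Big[\frac12,1\Big],\qquad
\gamma:=\begin{cases}\frac12\big(1-\rho-\frac\nu2\big)&\text{under (H1)},\\ \frac12&\text{under (H2)}.\end{cases}
\]
Then $\gamma\in(0,\frac12]$, and
\begin{equation}\label{B}
\|Bf\|_2\le C\|f\|_{q_0},\qquad \|B^{-1}S_hf\|_2\le Ch^{-\delta-d/4}\|f\|_1\quad\forall\,h\in(0,1].
\end{equation}
The first bound is trivial for $\delta=0$. For $\delta>0$ it follows from $B=c_\delta\int_0^\infty t^{\delta-1}e^{-t}S_t\,\d t$, since $\|S_t\|_{L^{q_0}\to L^2}\le C(t\wedge1)^{-(d-\nu)/4}$ and $\delta>(d-\nu)/4$. The second follows from \eqref{gauss} and the spectral theorem.

For a predictable field $f$ we define
\[
Z_{s,t}(f)(z):=\int_s^t\big(\Gamma_{t-u}(z,\cdot)f(u),B\,\d W(u)\big).
\]
For $t-s\le1$, the quadratic variation of this integral is at most
\begin{equation}\label{qv}
C\int_s^t\|\Gamma_{t-u}(z,\cdot)f(u)\|_{q_0}^2\,\d u\le C\int_s^t(t-u)^{-\nu/2}S_{t-u}\big(f(u)^2\big)(z)\,\d u,
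\end{equation}
by \eqref{B}, \eqref{gauss} and Jensen's inequality.

\begin{lem}\label{l:Z}
Let $p\ge2$.
\begin{itemize}
\item[(i)] For $0\le t-s\le1$,
\[
\|Z_{s,t}(f)(z)\|_{L^p(\Omega)}^2\le C\int_s^t(t-u)^{-\nu/2}S_{t-u}\big(\|f(u)\|^2_{L^p(\Omega)}\big)(z)\,\d u .
\]
\item[(ii)] If $|f|\le M$, then $t\mapsto Z_{s,t}(f)$ is continuous in $E$. Moreover, for $0<\eta<(2-\nu)/4$ and $\tau\le1$,
\[
\E\sup_{t\in[s,s+\tau]}\|Z_{s,t}(f)\|_\infty^p\le C(M\tau^\eta)^p .
\]
\end{itemize}
\end{lem}
\begin{proof}
Part (i) follows from \eqref{qv} and the Burkholder--Davis--Gundy (BDG) and Minkowski inequalities. For (ii) we may take $p$ large. Fix $a\in(\eta,(2-\nu)/4)$. The factorisation formula \cite[Sec.~5.3]{DPZ} reads
\[
Z_{s,t}(f)=c_a\int_s^t(t-u)^{a-1}S_{t-u}Y(u)\,\d u,\qquad Y(u):=Z_{s,u}\big((u-\cdot)^{-a}f\big).
\]
By (i), $\|Y(u,z)\|_{L^p(\Omega)}\le CM$. Since $\|S_t\|_{L^p\to E}\le Ct^{-d/(2p)}$, H\"older's inequality gives continuity in $E$ and the bound $\|Z_{s,t}(f)\|_\infty\le C\tau^{a-(d+2)/(2p)}\|Y\|_{L^p((s,s+\tau)\times\OO)}$.
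\end{proof}

\subsection{Main results}
\begin{defin}\label{d:sol}
A solution of \eqref{eq0} from $x\in\XX$ is an adapted process $X$, with $X(0)=x$ and with paths in $C((0,\infty);E)$, such that:
\begin{itemize}
\item $X(t)\to x$ in $L^1(\Omega\times\OO)$ as $t\downarrow0$;
\item almost surely, $\|X(t)\|_\infty<1$ for all $t>0$;
\item for $0<s<t$, almost surely, $X(t)=S_{t-s}X(s)+\int_s^tS_{t-u}F(X(u))\,\d u+Z_{s,t}(\sigma(X))$.
\end{itemize}
\end{defin}

Assumption (H) is in force in all the statements below. We set $\omega_0:=1+\lambda_1-\theta$, which may have either sign.

\begin{thm}[Well-posedness]\label{t:wp}
For every $x\in\XX$ there is a unique solution $X^x$, and
\begin{equation}\label{contr}
\E\|X^x(t)-X^y(t)\|_1\le Ce^{-\omega_0t}\|x-y\|_1\qquad\forall\,x,y\in\XX,\quad\forall\,t\ge0 .
\end{equation}
For all $0<t_0<T$ and $p\ge1$ there is $C=C(t_0,T,p)$ such that
\begin{equation}\label{sep}
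\sup_{x\in\XX}\P\Big(\sup_{t\in[t_0,T]}\|X^x(t)\|_\infty>1-\eps\Big)\le C\eps^p\qquad\forall\,\eps\in(0,1).
\end{equation}
\end{thm}

As usual, uniqueness and continuous dependence make $X^x$ a Markov process. We denote by $\mu_t(x,\cdot)$ the law of $X^x(t)$, and we set $P_t\varphi(x):=\E\varphi(X^x(t))$.

\begin{remark}
Under the hypotheses of \cite[Thm.~2.7]{SZ}, this is the semigroup of \cite{SZ}. Indeed, let $\|x\|_\infty<1$. Apply It\^o's formula to $\|X\|_2^2$ and to $\int_\OO\Psi_1(X)$, up to the stopping times of Section~\ref{ss:app}. Since $\Psi_1''\sigma^2\le1$, both $|\nabla X|^2$ and $\Psi_1'(X)\Psi_\beta'(X)$ are integrable on $\Omega\times(0,T)\times\OO$. Hence $X$ is the variational solution of \cite{SZ}. Both solutions depend continuously on $x$, so they agree for every $x\in\XX$.
\end{remark}

\begin{thm}[Strong Feller property]\label{t:sf}
Let $\mathfrak a:=\big(1+\frac\alpha{2\beta}\big)\big(1+\frac{4\delta+d+2}{4\gamma}\big)$. There is $C>0$ such that, for every bounded measurable $\varphi:\XX\to\R$, every $t>0$ and all $x,y\in\XX$,
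\begin{equation}\label{sf}
|P_t\varphi(x)-P_t\varphi(y)|\le\frac{Ce^{-\omega_0t}}{(t\wedge1)^{\mathfrak a}}\,\|\varphi\|_\infty\|x-y\|_1 .
\end{equation}
\end{thm}

\begin{thm}[Irreducibility]\label{t:irr}
For all $x\in\XX$, $y\in E\cap\XX$ and $t,\varrho>0$, we have $\P(\|X^x(t)-y\|_\infty<\varrho)>0$.
\end{thm}

\begin{thm}[Uniqueness of the invariant measure and mixing]\label{t:mix}
There is a unique invariant probability measure $\mu$. It is equivalent to $\mu_t(x,\cdot)$ for all $t>0$ and $x\in\XX$. There are $C,\omega>0$ such that
\[
\sup_{x\in\XX}\|\mu_t(x,\cdot)-\mu\|_{\TV}\le Ce^{-\omega t}\qquad\forall\,t\ge0,
\]
and \eqref{sf} holds with $\omega$ in place of $\omega_0$. If $\omega_0>0$, in particular if $\theta=0$, one can take $\omega=\omega_0$.
\end{thm}

\begin{remark}[Range of the parameters]
Assumption (H) holds in every dimension in these two cases:
\begin{itemize}
\item $\alpha\ge1$, $\beta\ge1$ and $\delta>d/4$, that is, whenever the noise in the model of \cite{SZ} is of trace class;
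\item $\alpha\ge2$, $\beta\ge1$, $\delta\ge0$ and $\delta>(d-2)/4$.
\end{itemize}
The bound $\delta>(d-2)/4$ cannot be lowered in a theory of function-valued solutions. It is equivalent to $\sum_k(1+\lambda_k)^{-2\delta-1}<\infty$, which is needed for $Z_{0,t}(1)$ to belong to $H$.

For $\alpha\in[1,2)$ and $\delta\le d/4$ we need (H1). We do not prove that it is necessary, and the remaining cases stay open. The condition does match two known thresholds. For $d=1$ and $\alpha=\delta=0$ it asks that the drift blow up faster than the inverse cube of the distance from the barrier, which is the critical power for hitting the barrier \cite{M98,MP}. For $\beta=1$ it reads $\frac\alpha2>\frac12+\frac{\nu_0}4$, which is the H\"older exponent in the pathwise uniqueness theorems of \cite{MyP,RS}.
\end{remark}

\begin{remark}
We have not optimised $\mathfrak a$. For regular data and in the stronger norm of $H^{2\delta}$, the estimate of \cite{SZ} has a milder singularity at $t=0$, and \eqref{sf} does not contain that feature. Likewise, \cite[Thm.~2.12]{SZ} gives irreducibility in $H^{2\delta}$ for $d=1$, while ours is in the uniform norm. When $\omega_0>0$, the mere uniqueness of $\mu$ already follows from \eqref{contr}.
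\end{remark}

\subsection{Consequences on the random separation property}
Separation from the pure phases was proved in \cite{BOS,OS} for separated initial data. Estimate \eqref{sep} shows that it appears instantly from any datum. It also passes to equilibrium.

\begin{cor}
For every $p\ge1$ there is $C_p$ such that $0<\mu(\{x:\|x\|_\infty>1-\eps\})\le C_p\eps^p$ for all $\eps\in(0,1)$.
\end{cor}
\begin{proof}
Write $\mu=\int\mu_1(x,\cdot)\,\mu(\d x)$, and use Theorem~\ref{t:irr} and \eqref{sep}.
\end{proof}

\section{Well-posedness}\label{s:wp}

\subsection{Linear equations and comparison}
Let $b,c$ be bounded predictable fields. Let $G$ be predictable, with $\E\|G(t)\|_2^2$ locally bounded in $t$. By Lemma~\ref{l:Z}(i) with $p=2$ and Picard iteration, the equation
\begin{equation}\label{lin}
J(t)=G(t)+\int_0^tS_{t-s}\big(c(s)J(s)\big)\,\d s+Z_{0,t}(bJ)
\end{equation}
has a unique solution in the same class.

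The solution is \emph{stable} in the following sense. Suppose that $G_j(t)\to G(t)$ in $L^2(\Omega\times\OO)$ for every $t$, and that $b_j\to b$ and $c_j\to c$ in measure, all with uniform bounds. Then $J_j(t)\to J(t)$ in $L^2(\Omega\times\OO)$. The same is true if $B$ is replaced by $B\Pi_j$, where $\Pi_j$ is the projection onto the span of $e_1,\dots,e_j$. Indeed, in both cases
\[
\E\|J_j(t)-J(t)\|_2^2\le\epsilon_j(t)+C\int_0^t(t-s)^{-\nu/2}\,\E\|J_j(s)-J(s)\|_2^2\,\d s,
\]
where $\epsilon_j\to0$ boundedly by dominated convergence. The singular Gronwall lemma gives the claim.

If $G(t)=S_tJ_0+\int_0^tS_{t-s}f(s)\,\d s$, with $J_0$ and $f$ square integrable, we say that $J$ has \emph{datum} $J_0$ and \emph{source} $f$.

\begin{lem}\label{l:comp}
If $J_0\ge0$ and $f\ge0$, then $J\ge0$. For general $J_0$ and $f$, if $c\le\bar c\in\R$, then
\[
\E|J(t)|\le e^{\bar ct}S_t\E|J_0|+\int_0^te^{\bar c(t-s)}S_{t-s}\E|f(s)|\,\d s\qquad\text{in }\OO.
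\]
\end{lem}
\begin{proof}
With $B\Pi_j$ in place of $B$, the solution $J_j$ is variational. Apply \eqref{ito} to smooth approximations of $(r^-)^2$. This gives $\E\|J_j^-(t)\|_2^2\le C_j\int_0^t\E\|J_j^-(s)\|_2^2\,\d s$, so $J_j\ge0$. By stability, $J\ge0$.

By linearity, $|J|$ is then dominated by the solution with datum $|J_0|$ and source $|f|$. Write the equation for that solution with the semigroup $e^{\bar ct}S_t$, take expectations, and drop the nonpositive term containing $c-\bar c$.
\end{proof}

\subsection{The approximated equation}\label{ss:app}
Let $r_n:=1-2^{-n}$. Choose an odd function $\pi_n\in C^1(\R)$ with $0\le\pi_n'\le1$, $|\pi_n|\le r_{n+1}$, and $\pi_n(r)=r$ for $|r|\le r_n$. Set
\[
\sigma_n:=\sigma\circ\pi_n,\qquad V_n:=\Psi_\beta''\circ\pi_n,\qquad F_n(r):=\theta r-\int_0^rV_n .
\]
The functions $\sigma_n$ and $F_n$ are $C^1$ and Lipschitz, and they agree with $\sigma$ and $F$ on $[-r_n,r_n]$. By \eqref{balance}, on all of $\R$,
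\begin{equation}\label{struct}
0<\sigma_n\le1,\qquad V_n\ge1,\qquad|\sigma_n'|^2\le\alpha^2V_n^\rho,\qquad V_n+N\sigma_n\ge N^{\frac{2\beta}{\alpha+2\beta}}\quad\forall\,N\ge1.
\end{equation}
For a bounded $\FF_0$-measurable $\xi$, Lemma~\ref{l:Z} and Picard iteration give a unique solution $X_n=X_n^\xi$ of
\begin{equation}\label{app}
X_n(t)=S_t\xi+\int_0^tS_{t-s}F_n(X_n(s))\,\d s+Z_{0,t}(\sigma_n(X_n)).
\end{equation}
The process $X_n(t)-S_t\xi$ is continuous in $E$ on $[0,\infty)$. The difference of two solutions solves \eqref{lin}, where $b$ and $c\le\theta-1$ are difference quotients of $\sigma_n$ and $F_n$. Hence Lemma~\ref{l:comp} gives, uniformly in $n$,
\begin{equation}\label{contrn}
\E\|X_n^\xi(t)-X_n^{\xi'}(t)\|_1\le Ce^{-\omega_0t}\,\E\|\xi-\xi'\|_1 .
\end{equation}
Let $\tau_n:=\inf\{t\ge0:\|X_n(t)\|_\infty\ge r_n\}$. This time is positive when $\|\xi\|_\infty<r_n$. By local uniqueness, $X_m=X_n$ on $[0,\tau_n]$ for $m\ge n$.

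\subsection{Uniform estimates}
\begin{prop}\label{p:sep}
For $0<t_0<T$ and $p\ge1$ there is $C=C(t_0,T,p)$ such that, for all $n$, all $\XX$-valued $\xi$ and all $\eps\in(0,1)$,
\[
\P\big(\|X_n(t)\|_\infty>1-\eps\ \text{ for some $t$ with }t_0\le t\le T\wedge\tau_n\big)\le C\eps^p .
\]
\end{prop}
\begin{proof}
By conditioning we may assume that $\xi$ is deterministic, with $\|\xi\|_\infty<r_n$. It is enough to consider small $\eps$.

\smallskip\noindent\textsc{Case (H1), Step 1.}
There is $c_1>0$ such that, for small $\eps$, we have $F\le-\kappa$ on $[1-4\eps,1)$ with $\kappa:=c_1\eps^{1-\beta}$. Let $\tau:=2\eps/\kappa=2\eps^\beta/c_1$. We claim that, if $\|\xi\|_\infty\le1-\eps$ and $r_m\ge1-\eps/2$, then for every $p$
\begin{equation}\label{step}
\P\Big(\sup_{t\le\tau}\|X_m(t)\|_\infty\le1-\tfrac\eps2,\ \ \|X_m(\tau)\|_\infty\le1-2\eps\Big)\ge1-C_p\eps^p .
\end{equation}
Since $F_m$ is odd and $\sigma_m$ is even, it suffices to bound $X_m$ from above.

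Let $\ell(t):=1-\eps-\kappa t$, and let $Y$ solve $Y(t)=\ell(t)+Z_{0,t}(\sigma_m(Y))$. Let $\zeta$ be the minimum of $\tau$ and of the first time at which $\|Y-\ell\|_\infty\ge\eps/2$. On $[0,\zeta]$ we have $1-4\eps\le Y\le1-\eps/2$, hence $\sigma_m(Y)\le(8\eps)^{\alpha/2}$ and $F_m(Y)\le-\kappa$. By Lemma~\ref{l:Z}(ii), for every $p'\ge2$,
\[
\P(\zeta<\tau)\le C\big(\eps^{\alpha/2-1+\beta\eta}\big)^{p'} .
\]
As $\rho<1-\nu/2$, the exponent $\alpha/2-1+\beta\eta$ is positive for $\eta$ close to $(2-\nu)/4$. Thus $\P(\zeta<\tau)\le C_p\eps^p$ for every $p$. Since $\ell(\tau)=1-3\eps$, the claim follows once we show that $X_m\le Y$ on $[0,\zeta]$.

On that interval, $Y-X_m$ coincides with the solution of \eqref{lin} in which $b$ and $c$ are difference quotients and
\[
G(t)=S_t(\ell(0)-\xi)+\int_0^tS_{t-s}\big(-F_m(Y(s))-\kappa\big)^+\d s+R(t),
\]
where $R(t):=\ell(t)-\ell(0)S_t1+\kappa\int_0^tS_{t-s}1\,\d s$. In the Neumann case $R=0$. In general, let $v_j:=j(j+A)^{-1}1$. Then $v_j\to1$ in $H$ and $Av_j=j(1-v_j)\ge0$. Differentiating $s\mapsto S_{t-s}\ell(s)v_j$, we find
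\[
R(t)=\lim_{j\to\infty}\int_0^tS_{t-s}\big(\ell(s)Av_j\big)\,\d s\qquad\text{in $H$, boundedly in $t\le\tau$}.
\]
So $G$ is a limit of terms with nonnegative datum and source. Lemma~\ref{l:comp} and stability give $Y-X_m\ge0$ on $[0,\zeta]$, and \eqref{step} is proved.

\smallskip\noindent\textsc{Case (H1), Step 2.}
Given $\xi$ and a small $\eps$, choose $j\ge1$ with $\|\xi\|_\infty\le1-2^{-j}\eps$, and $m\ge n$ with $r_m\ge1-2^{-j-1}\eps$. Using the Markov property of $X_m$, apply \eqref{step} successively at the levels $2^{-j}\eps,\dots,\eps/2$. This takes a time at most $2\eps^\beta/c_1<t_0$, fails with probability at most $C\eps^p$, and ends with $\|X_m\|_\infty\le1-\eps$. Then apply \eqref{step} at the level $\eps$ until time $T$, which takes at most $C\eps^{-\beta}$ steps. We obtain $\sup_{[t_0,T]}\|X_m\|_\infty\le1-\eps/2$ outside an event of probability $C\eps^{p-\beta}$. Since $p$ is arbitrary and $X_m=X_n$ on $[0,\tau_n]$, this case is complete.

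\smallskip\noindent\textsc{Case (H2).}
Here $q_0=1$, so by duality $B$ maps $H$ boundedly into $L^\infty(\OO)$. Therefore $\sum_k|Be_k|^2\le C$ in $\OO$, and $X_n$ is a variational solution. Fix $q>2(d+2)$. Let $\Phi(r):=(1-r^2)^{-q}$ and $Y(t):=\int_\OO\Phi(X_n(t))$ for $t\le\tau_n$. Since $r\Psi_1'(r)\to\infty$ as $|r|\to1$,
\[
\Phi'F+C\Phi''\sigma^2\le\big(C_q-2q\,r\Psi_1'(r)\big)\Phi^{1+1/q}\le C_q'-\Phi^{1+1/q}.
\]
By Young's inequality, $(q+1)t^q\Phi\le t^{q+1}\Phi^{1+1/q}+C$. Apply \eqref{ito}, after modifying $\Phi$ outside $[-r_n,r_n]$. It shows that $t^{q+1}Y(t)+C(T-t)$, stopped at $T\wedge\tau_n$, is a nonnegative supermartingale for some $C=C(q,T)$. For small $h$, the maximal inequality gives
\begin{equation}\label{ev1}
Y(t)\le1/h\qquad\text{whenever }t_0/2\le t\le T\wedge\tau_n,
\end{equation}
outside an event of probability $Ch$. By Lemma~\ref{l:Z}(ii) with $\eta=1/3$ and $p=24$, and a union bound over the values of $t_h$, we also have
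\begin{equation}\label{ev2}
\|Z_{t_h,t}(\sigma_n(X_n))\|_\infty\le h^{1/4}\qquad\forall\,t\in[h,T],
\end{equation}
outside an event of probability $Ch$.

Assume \eqref{ev1}--\eqref{ev2}. Let $t_0\le t\le T\wedge\tau_n$, $s:=t_h$ and $a:=(d+2)/(2q)<1/4$. Jensen's inequality and \eqref{gauss} give
\[
\Phi(S_{t-s}X_n(s))\le1+S_{t-s}\Phi(X_n(s))\le Ch^{-d/2-1},
\]
so $\|S_{t-s}X_n(s)\|_\infty\le1-ch^a$ for some $c>0$. Since $|F|^q\le C\Phi$,
\[
\Big\|\int_s^tS_{t-u}F(X_n(u))\,\d u\Big\|_\infty\le Ch^{-1/q}\int_s^t(t-u)^{-d/(2q)}\,\d u\le Ch^{1-a}.
\]
Hence $\|X_n(t)\|_\infty\le1-ch^a+Ch^{1-a}+h^{1/4}\le1-\frac c2h^a$ for small $h$. This is the assertion with $p=1/a$, and $1/a$ can be taken arbitrarily large.
\end{proof}

\subsection{Existence, uniqueness and continuous dependence}
We prove Theorem~\ref{t:wp}. First let $\xi$ be $\FF_0$-measurable, with $\|\xi\|_\infty<1$ almost surely. The times $\tau_n$ increase and are eventually positive, so $\limsup_n\P(\tau_n<t_0)\to0$ as $t_0\downarrow0$. If $0<\tau_n<\infty$, then $\|X_n(\tau_n)\|_\infty=r_n$. Proposition~\ref{p:sep} therefore gives $\P(t_0\le\tau_n\le T)\to0$, and so $\tau_n\to\infty$ almost surely. Setting $X:=X_n$ on $[0,\tau_n]$ defines a global solution from $\xi$. It satisfies \eqref{sep}, and it inherits \eqref{contrn} by Fatou's lemma.

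By local uniqueness for \eqref{app}, any solution in the sense of Definition~\ref{d:sol} coincides after time $s>0$ with the process just constructed, started at time $s$ from $X(s)$. Two solutions $X$ and $X'$ thus satisfy
\[
\E\|X(t)-X'(t)\|_1\le Ce^{-\omega_0(t-s)}\,\E\|X(s)-X'(s)\|_1 .
\]
Letting $s\downarrow0$ gives uniqueness and \eqref{contr}.

For a general $x\in\XX$, let $X^k$ start from $(1-1/k)x$. By \eqref{contr}, $X^k(t)$ converges in $L^1(\Omega\times\OO)$ to some $X(t)$, locally uniformly in $t\ge0$. In particular $X(t)\to x$ as $t\downarrow0$. The set $\{v:\|v\|_\infty>1-\eps\}$ is open in $\XX$, so \eqref{sep} for $X^k$ implies $\|X(s)\|_\infty<1$ almost surely, for each $s>0$. By the contraction estimate from time $s$, the process $(X(t))_{t\ge s}$ is a modification of the solution started from $X(s)$. Letting $s\downarrow0$ along a sequence, we obtain a modification of $X$ that satisfies Definition~\ref{d:sol}. Restarting it at $t_0/2$ gives \eqref{sep}. \qed

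\section{Differentiability with respect to the initial datum}\label{s:diff}

\subsection{Differentiation for the approximated problem}
Let $P^n$ be the transition semigroup of \eqref{app}. The next lemma is a form of the integration by parts used in \cite{EL,HM}.

\begin{lem}\label{l:ibp}
Let $x,k\in L^\infty(\OO)$ and $X:=X_n^x$. Let $f$ be predictable, with $\|f(s)\|_\infty+\|B^{-1}f(s)\|_2$ bounded by a deterministic constant. Let $J$ solve \eqref{lin} with $c=F_n'(X)$, $b=\sigma_n'(X)$, datum $k$ and source $-\sigma_n(X)f$. Then, for every bounded $\varphi:H\to\R$ with $\Lip(\varphi)<\infty$,
\[
\limsup_{\eps\downarrow0}\frac{|P_t^n\varphi(x+\eps k)-P_t^n\varphi(x)|}\eps\le\Lip(\varphi)\,\E\|J(t)\|_1+C\|\varphi\|_\infty\,\E\Big(\int_0^t\|B^{-1}f(s)\|_2^2\,\d s\Big)^{1/2},
\]
where $C$ is a universal constant.
\end{lem}
\begin{proof}
Let $X^\eps$ solve \eqref{app} with datum $x+\eps k$ and with the additional drift $-\eps\sigma_n(X^\eps)f$. The quotient $(X^\eps-X)/\eps$ solves \eqref{lin} with datum $k$ and source $-\sigma_n(X^\eps)f$. Its coefficients are the averages of $F_n'$ and $\sigma_n'$ between $X$ and $X^\eps$. The quotient is therefore bounded in $L^2(\Omega\times\OO)$, so $X^\eps\to X$. By stability, the quotient at time $t$ converges to $J(t)$.

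The process $X^\eps$ solves \eqref{app} driven by $W-\eps\int_0^\cdot B^{-1}f\,\d s$. By Girsanov's theorem and uniqueness in law, $P_t^n\varphi(x+\eps k)=\E[\mathcal E_\eps\varphi(X^\eps(t))]$, where
\[
\mathcal E_\eps:=\exp\Big(\eps\int_0^t(B^{-1}f,\d W)-\frac{\eps^2}2\int_0^t\|B^{-1}f\|_2^2\,\d s\Big).
\]
Hence $|P_t^n\varphi(x+\eps k)-P_t^n\varphi(x)|\le\Lip(\varphi)\,\E\|X^\eps(t)-X(t)\|_1+\|\varphi\|_\infty\E|\mathcal E_\eps-1|$. Finally, $(\mathcal E_\eps-1)/\eps\to\int_0^t(B^{-1}f,\d W)$ in $L^1(\Omega)$, and the BDG inequality for the first moment concludes the proof.
\end{proof}

\subsection{Uniform estimates}
We now show that the solution of a damped linear equation is close to a smooth adapted process. The constants must not depend on the size of the coefficients.

\begin{prop}\label{p:key}
There are $t_*\in(0,1]$ and $C>0$ with the following property. Let $U\ge1$ and $b$ be bounded predictable fields with $b^2\le\alpha^2U^\rho$. Let $K$ solve \eqref{lin} with $c=-U$, datum $k\in L^\infty(\OO)$ and no source. For $h\in(0,t_*)$ define
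\[
K_h(t):=S_{t-t_h}K(t_h)\quad\text{if }t\ge h,\qquad K_h(t):=0\quad\text{if }t<h .
\]
Then
\[
\int_0^{t_*}\E\|K(t)-K_h(t)\|_1\,\d t\le Ch^\gamma\|k\|_1 .
\]
\end{prop}
\begin{proof}
By linearity we may assume $k\ge0$, so that $K\ge0$. For $s\le t$,
\begin{equation}\label{KD}
K(t)+D_{s,t}=S_{t-s}K(s)+Z_{s,t}(bK),\qquad D_{s,t}:=\int_s^tS_{t-u}\big(U(u)K(u)\big)\,\d u\ge0 .
\end{equation}
Let $m(t):=\E\|K(t)\|_1$. Taking expectations in \eqref{KD} and integrating over $\OO$, we get $\E\|D_{s,t}\|_1\le m(s)-m(t)$. So $m$ is nonincreasing, and
\begin{equation}\label{D}
\int_h^{t_*}\E\|D_{t_h,t}\|_1\,\d t\le\int_0^{t_*}\big[m((t-2h)^+)-m(t)\big]\,\d t\le2h\|k\|_1 .
\end{equation}
The interval $(0,h)$ contributes at most $h\|k\|_1$ to the integral in the statement. For $t\ge h$ we have $K(t)-K_h(t)=Z_{t_h,t}(bK)-D_{t_h,t}$.

\smallskip\noindent\textsc{Case (H1).}
Define $q_1$, $q_2$ and $a$ by
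\[
1-\frac1{q_1}=\frac\nu{d(2-\rho)},\qquad q_2=\frac{2-\rho}{1-\rho},\qquad a=\frac d2\Big(1-\frac1{q_1}\Big).
\]
Then $q_1\in(1,\infty)$, $q_2\ge2$, and
\[
\frac1{q_0}=\frac\rho2+\frac{1-\rho/2}{q_1},\qquad aq_2=\frac\nu{2(1-\rho)}<1,\qquad\Big(\frac1{q_2}-a\Big)\Big(1-\frac\rho2\Big)=\gamma .
\]
Let $p:=\max\{q_1,q_2\}$. Extend $k$ by zero to $\R^d$, fix $\iota>0$, and set $w_t:=g_t*(k+\iota)\ge\iota$. The quantity
\[
\Lambda:=\sup_{t\in(0,t_*],\ z\in\OO}\frac{\|K(t,z)+D_{0,t}(z)\|_{L^p(\Omega)}}{w_t(z)}
\]
is finite by Lemma~\ref{l:Z}(i) and Picard iteration, because $k$, $U$ and $b$ are bounded.

Fix $s<t\le t_*$ and $z\in\OO$, and write $\Gamma$ for $\Gamma_{t-u}(z,\cdot)$. We have $|\Gamma bK|\le\alpha(\Gamma UK)^{\rho/2}(\Gamma K)^{1-\rho/2}$. H\"older's inequality in space and then in time gives
\[
\int_s^t\|\Gamma bK\|_{q_0}^2\,\d u\le C\int_s^t\|\Gamma UK\|_1^\rho\,\|\Gamma K\|_{q_1}^{2-\rho}\,\d u\le C\,D_{0,t}(z)^\rho\,I^{2-\rho},
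\]
where $I:=\big(\int_s^t\|\Gamma K\|_{q_1}^{q_2}\,\d u\big)^{1/q_2}$. By the first bound in \eqref{qv} and the BDG and H\"older inequalities,
\begin{equation}\label{ZI}
\|Z_{s,t}(bK)(z)\|_{L^p(\Omega)}\le C\big(\Lambda w_t(z)\big)^{\rho/2}\,\|I\|_{L^p(\Omega)}^{1-\rho/2}.
\end{equation}
To estimate $I$ we use the Gaussian identity
\[
g_{t-u}(z-y)\,g_u(y-y')=g_t(z-y')\,g_{u(t-u)/t}\big(y-y'-\tfrac ut(z-y')\big).
\]
Since $\|g_\tau\|_{L^{q_1}(\R^d)}=C\tau^{-a}$, Minkowski's inequality in $y'$ yields
\[
\|g_{t-u}(z-\cdot)\,w_u\|_{q_1}\le C\Big(\frac1u+\frac1{t-u}\Big)^aw_t(z).
\]
As $p\ge q_1$ and $p\ge q_2$, Minkowski's inequality also lets us move the $L^p(\Omega)$ norm inside both integrals in $I$. Using \eqref{gauss} and $aq_2<1$, we get
\[
\|I\|_{L^p(\Omega)}\le C\Lambda\Big(\int_s^t\|g_{t-u}(z-\cdot)\,w_u\|_{q_1}^{q_2}\,\d u\Big)^{1/q_2}\le C\Lambda\,(t-s)^{1/q_2-a}\,w_t(z).
\]
Then \eqref{ZI} becomes
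\begin{equation}\label{Zw}
\|Z_{s,t}(bK)(z)\|_{L^p(\Omega)}\le C\Lambda\,(t-s)^\gamma\,w_t(z).
\end{equation}
Take $s=0$ in \eqref{KD} and \eqref{Zw}. Since $S_tk\le Cw_t$, we obtain $\Lambda\le C+Ct_*^\gamma\Lambda$. We fix $t_*$ so that $Ct_*^\gamma\le1/2$, and then $\Lambda\le2C$. Now take $s=t_h$ in \eqref{Zw}, integrate over $\OO$ and let $\iota\downarrow0$. This gives $\E\|Z_{t_h,t}(bK)\|_1\le Ch^\gamma\|k\|_1$. Together with \eqref{D}, it proves the assertion.

\smallskip\noindent\textsc{Case (H2).}
Take $t_*=1$. Fix $t\in[h,1]$ and $z\in\OO$, set $s:=t_h$, and keep the notation $\Gamma$. The process $M_u:=S_{t-u}K(u)(z)$, $u\in[s,t]$, is a nonnegative continuous semimartingale. It goes from $M_s=K_h(t,z)$ to $M_t=K(t,z)$, and
\[
\d M=-\|\Gamma UK\|_1\,\d u+(\Gamma bK,B\,\d W).
\]
Here $q_0=1$ and $b^2\le U$, so \eqref{B} and the Cauchy--Schwarz inequality give
\[
\d\langle M\rangle\le C\|\Gamma bK\|_1^2\,\d u\le CM\,\|\Gamma UK\|_1\,\d u .
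\]
Apply It\^o's formula to $((M_s-M_u)^+)^2$. Only the times at which $M_u<M_s$ contribute, so
\[
\E\big[((M_s-M_t)^+)^2\,\big|\,\FF_s\big]\le C\,M_s\,\E[D_{s,t}(z)\,|\,\FF_s].
\]
Since $\E M_t\le\E M_s$, it follows that
\[
\E|M_t-M_s|\le2\,\E(M_s-M_t)^+\le C\big(\E M_s\big)^{1/2}\big(\E D_{s,t}(z)\big)^{1/2}.
\]
Integrate in $(t,z)$ and use the Cauchy--Schwarz inequality, the bound $\E\|K_h(t)\|_1\le\|k\|_1$, and \eqref{D}. The result is at most $Ch^{1/2}\|k\|_1$.
\end{proof}

\section{Strong Feller property}\label{s:sf}

\subsection{A gradient estimate with a small remainder}
\begin{prop}\label{p:LY}
For every $\eps>0$ there is $C_\eps$ such that, for all $t\in(0,t_*]$ and all bounded Lipschitz $\varphi:\XX\to\R$,
\[
\Lip(P_t\varphi)\le\eps\Lip(\varphi)+C_\eps t^{-\mathfrak a}\|\varphi\|_\infty .
\]
\end{prop}
\begin{proof}
Extend $\varphi$ to $H$ by composing it with the pointwise projection onto $[-1,1]$. This changes neither $\|\varphi\|_\infty$ nor $\Lip(\varphi)$. For $M\ge2$, to be chosen later, set
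\[
N:=(M/t)^{1+\frac\alpha{2\beta}},\qquad h:=(MN)^{-1/\gamma}<t .
\]
Fix $n$ and $x,k\in L^\infty(\OO)$, and let $X:=X_n^x$. Let $K$ and $K_h$ be as in Proposition~\ref{p:key}, with
\[
U:=V_n(X)+N\sigma_n(X),\qquad b:=\sigma_n'(X).
\]
By \eqref{struct}, that proposition applies and $U\ge M/t$. By Lemma~\ref{l:comp}, $\E\|K(s)\|_1\le e^{-Ms/t}\|k\|_1$.

For $L>0$ consider the control
\[
f(s):=Ne^{\theta s}K_h(s)\,\ind_{\{\|K(s_h)\|_1\le L\}}\quad\text{for }s\in[h,t],\qquad f(s):=0\quad\text{otherwise}.
\]
It is admissible in Lemma~\ref{l:ibp}, by \eqref{gauss} and \eqref{B}. Let $J$ be the process given by that lemma. Since $F_n'=\theta-V_n$, the process $e^{\theta s}K(s)$ solves the same equation as $J$, but with source $-N\sigma_n(X)e^{\theta s}K(s)$. Their difference has zero datum and source $\sigma_n(X)(Ne^{\theta s}K-f)$. Lemma~\ref{l:comp}, dominated convergence and Proposition~\ref{p:key} give
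\begin{align*}
\limsup_{L\to\infty}\E\|J(t)\|_1&\le C\,\E\|K(t)\|_1+CN\int_0^t\E\|K(s)-K_h(s)\|_1\,\d s\\
&\le C\big(e^{-M}+Nh^\gamma\big)\|k\|_1\le\frac CM\|k\|_1 .
\end{align*}
For the cost of the control, \eqref{B} gives
\[
\Big(\int_0^t\|B^{-1}f(s)\|_2^2\,\d s\Big)^{1/2}\le CNh^{-\delta-d/4}\,h^{1/2}\sum_{j=0}^{\lfloor t/h\rfloor-1}\|K(jh)\|_1 .
\]
The expectation of the right-hand side is at most $CNh^{-\delta-d/4-1/2}\|k\|_1=C_Mt^{-\mathfrak a}\|k\|_1$.

Choose $M$ so that $C/M\le\eps$. By Lemma~\ref{l:ibp}, the upper derivative of $P_t^n\varphi$ at any $x\in L^\infty(\OO)$, in any direction $k\in L^\infty(\OO)$, is at most
\[
\big(\eps\Lip(\varphi)+C_\eps t^{-\mathfrak a}\|\varphi\|_\infty\big)\|k\|_1,
\]
with $C_\eps$ independent of $n$. The function $P_t^n\varphi$ is Lipschitz along segments by \eqref{contrn}, so integration gives the required bound for $P_t^n\varphi$. If $\|x\|_\infty<1$, then $P_t^n\varphi(x)\to P_t\varphi(x)$, because $\tau_n\to\infty$. Such points are dense in $\XX$, and $P_t\varphi$ is continuous by \eqref{contr}. The assertion follows.
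\end{proof}

\subsection{Proof of the strong Feller property}
Let $\varphi$ be bounded and Lipschitz. By \eqref{contr}, the number
\[
\Sigma:=\sup_{t\in(0,t_*]}t^{\mathfrak a}\Lip(P_t\varphi)
\]
is finite. Apply Proposition~\ref{p:LY} to $P_{t/2}\varphi$, at time $t/2$ and with $\eps=2^{-\mathfrak a-1}$. This gives
\[
t^{\mathfrak a}\Lip(P_t\varphi)\le\tfrac12(t/2)^{\mathfrak a}\Lip(P_{t/2}\varphi)+C\|\varphi\|_\infty\le\tfrac12\Sigma+C\|\varphi\|_\infty .
\]
Hence $\Sigma\le2C\|\varphi\|_\infty$. For $t>t_*$, \eqref{contr} gives $\Lip(P_t\varphi)\le Ce^{-\omega_0(t-t_*)}\Lip(P_{t_*}\varphi)$. Thus \eqref{sf} holds for bounded Lipschitz $\varphi$.

Lipschitz functions bounded by $1$ are dense in $L^1(\mu_t(x,\cdot)+\mu_t(y,\cdot))$ among measurable functions bounded by $1$. So \eqref{sf} extends to every bounded measurable $\varphi$, and Theorem~\ref{t:sf} is proved. \qed

\section{Irreducibility and uniqueness of the invariant measure}\label{s:irr}

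\subsection{Irreducibility}
We prove Theorem~\ref{t:irr} by steering the solution during a short final time interval, as in \cite{PZ,SZ}. Here the control is deterministic. We may assume that $\|y\|_\infty<1$. Choose $y_0$ with $\|y_0\|_\infty<1$ in the support of the law of $X^x(t)$ in $E$. By continuity of the paths, for every $\eps>0$,
\begin{equation}\label{start}
\P\big(\|X^x(t-\tau)-y_0\|_\infty<\eps\big)>0\qquad\text{for all small }\tau>0 .
\end{equation}
Let $\Theta(r):=\int_0^r\d r'/\sigma(r')$, and define
\[
v:=\Theta(y)-\Theta(y_0)\in E,\qquad\psi(s):=\Theta^{-1}\big(\Theta(y_0)+sv\big),\quad s\in[0,1].
\]
The path $\psi$ joins $y_0$ to $y$ in $E$ and solves $\psi'=\sigma(\psi)v$. It satisfies $\|\psi(s)\|_\infty\le\bar r:=\max\{\|y_0\|_\infty,\|y\|_\infty\}$. Decreasing $\varrho$ if necessary, fix $n$ with $\bar r+\varrho<r_n$.

Given $\eps>0$, choose $s_0>0$ so that $\tilde v:=S_{s_0}v$ satisfies $\|\tilde v-v\|_\infty<\eps$. Let $\xi\in E$ with $\|\xi-y_0\|_\infty<\eps$, and let $\tau\le1$. Let $Y$ solve \eqref{app} on $[0,\tau]$ from $\xi$, with the additional drift $\tau^{-1}\sigma_n(Y)\tilde v$. Since $B^{-1}\tilde v\in H$, Girsanov's theorem shows that $Y$ and $X_n^\xi$ have equivalent laws on $C([0,\tau];E)$.

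For $s\in[0,1]$,
\begin{align*}
Y(\tau s)-\psi(s)={}&S_{\tau s}(\xi-y_0)+\int_0^sS_{\tau(s-u)}\big[\sigma_n(Y(\tau u))\tilde v-\sigma_n(\psi(u))v\big]\,\d u\\
&+(S_{\tau s}-\mathrm I)y_0+\int_0^s(S_{\tau(s-u)}-\mathrm I)\big[\sigma(\psi(u))v\big]\,\d u\\
&+\tau\int_0^sS_{\tau(s-u)}F_n(Y(\tau u))\,\d u+Z_{0,\tau s}(\sigma_n(Y)).
\end{align*}
The second line tends to $0$ in $E$ as $\tau\downarrow0$, uniformly in $s$, because $S$ is strongly continuous on $E$. The functions $\sigma_n$ and $F_n$ are Lipschitz, so Gronwall's lemma gives
\[
\sup_{s\le1}\|Y(\tau s)-\psi(s)\|_\infty\le C'\Big(2\eps+o(1)+\sup_{u\le\tau}\|Z_{0,u}(\sigma_n(Y))\|_\infty\Big).
\]
Here $C'$ does not depend on $\eps$, $\tau$ or $\xi$, and $o(1)$ is a deterministic term that vanishes as $\tau\downarrow0$, uniformly in $\xi$.

Fix $\eps<\varrho/(4C')$. By Lemma~\ref{l:Z}(ii), for all small $\tau$ and uniformly in $\xi$, the left-hand side is less than $\varrho$ with probability at least $1/2$. The corresponding event for $X_n^\xi$ then has positive probability. On that event $\tau_n>\tau$, so $X^\xi(\tau)=X_n^\xi(\tau)$ lies within $\varrho$ of $y$. The Markov property at time $t-\tau$ and \eqref{start} complete the proof. \qed

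\subsection{Uniqueness of the invariant measure}
We prove Theorem~\ref{t:mix}. By \eqref{sep} and Lemma~\ref{l:Z}(ii),
\[
X^x(1)-S_hX^x(1-h)=\int_{1-h}^1S_{1-u}F(X^x(u))\,\d u+Z_{1-h,1}(\sigma(X^x))
\]
tends to $0$ in probability in $E$ as $h\downarrow0$, uniformly in $x\in\XX$. Each set $S_h\XX$ is relatively compact in the complete space $\XX$. Hence the family $(\mu_1(x,\cdot))_{x\in\XX}$ is tight. Fix a compact set $\mathcal C$ with $\mu_1(x,\mathcal C)\ge1/2$ for all $x$.

By Theorem~\ref{t:sf}, there is a ball $\mathcal B\subset\XX$ centred at $0$ such that
\[
\|\mu_1(v,\cdot)-\mu_1(v',\cdot)\|_{\TV}\le1/2\qquad\forall\,v,v'\in\mathcal B .
\]
The function $\mu_1(\cdot,\mathcal B)$ is continuous by Theorem~\ref{t:sf} and positive by Theorem~\ref{t:irr}. It is therefore bounded below on $\mathcal C$, and so $c:=\inf_x\mu_2(x,\mathcal B)>0$. For all $x,y\in\XX$,
\[
\|\mu_3(x,\cdot)-\mu_3(y,\cdot)\|_{\TV}\le\iint\|\mu_1(v,\cdot)-\mu_1(v',\cdot)\|_{\TV}\,\mu_2(x,\d v)\,\mu_2(y,\d v')\le1-\frac{c^2}2 .
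\]
Thus $P_3^*$ is a strict contraction of the space of probability measures on $\XX$, in total variation. Let $\mu$ be its unique fixed point. Each $P_t^*\mu$ is also a fixed point, so $\mu$ is the unique invariant measure. Moreover,
\[
\sup_{x\in\XX}\|\mu_t(x,\cdot)-\mu\|_{\TV}\le(1-c^2/2)^{\lfloor t/3\rfloor}.
\]
For $t\ge1$, apply \eqref{sf} at time $1$ to $P_{t-1}\varphi-\int\varphi\,\d\mu$. This yields \eqref{sf} with a positive rate $\omega$. If $\omega_0>0$, integrating \eqref{sf} against $\mu(\d y)$ gives convergence at the rate $\omega_0$.

Equivalence follows from Khas'minskii's argument. Suppose that $\mu_t(x,\mathcal A)>0$, and let $t'>0$ and $y\in\XX$. For $0<s<\min\{t,t'\}$, the continuous function $P_s\ind_{\mathcal A}$ does not vanish identically. It is therefore positive on a nonempty open set. Since $E\cap\XX$ is dense in $\XX$, Theorem~\ref{t:irr} gives $\mu_{t'}(y,\mathcal A)=P_{t'-s}P_s\ind_{\mathcal A}(y)>0$. Hence all transition probabilities have the same null sets, and so does $\mu=\int\mu_1(x,\cdot)\,\mu(\d x)$. \qed

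\end{document}
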